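# On the Expressive Completeness of Temporal Logic over Flows of Time of Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Kamp's theorem, two modalities suffice to express all first-order properties of words. Analogues have been proved, one at a time, for trees, nested words, Mazurkiewicz traces and bounded timed words. We prove a general theorem: every class of finite or $\omega$-ordered binary structures of bounded clique-width has a finite, expressively complete set of first-order modalities. In particular, every class of such ordered structures with a decidable monadic second-order theory has one. If the linear clique-width is bounded, ordinary LTL along a definable reordering of time is already complete. The main step is to show that on these structures a decomposition of bounded width is definable in first-order logic, without parameters. As applications we obtain expressively complete logics for classes of real-time, multi-stack and message-passing behaviours.

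## 1. Introduction

*Kamp's theorem and its analogues.* Linear Temporal Logic (LTL) expresses exactly the first-order properties of words [Kam68]. The behaviours studied in verification often carry more than an order: events may be related by their distance in time, as a call and its return, or as the two ends of a message. For each such model one asks whether finitely many first-order modalities again express all of first-order logic. Such a set of modalities is called a *finite basis*.

Finite bases are known for trees [Sch92, Mar05], Mazurkiewicz traces [DG06], nested words [AAB+08] and operator-precedence words [CMP22]. In real time they are known for bounded signals [ORW09] and, by work of Ho, Ouaknine and Worrell [HOW19], for bounded timed words. Each proof uses a way of taking the model apart that is specific to it. In [HOW19], for instance, the unit intervals of a timed word are stacked into one untimed word, and new modalities are designed to follow the stacked order.

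A general criterion has been harder to find. Gabbay [Gab81] conjectured that a finite basis exists whenever boundedly many bound variables suffice, and Hodkinson refuted this [Hod94]. A linear order is not enough either. There is no finite basis for $\mathrm{FO}[<,+1]$ over the real line [HR07], nor for finite ordered graphs [Ros08].

*Flows of time of bounded width.* The discrete models in the positive list all have bounded clique-width. This property is the usual explanation for the decidability of verification problems [MP11, CGN12, AGN14]. We show that it also explains expressive completeness.

Bounded clique-width only says that a tree-shaped decomposition *exists*. A first-order modality cannot guess the decomposition, and it cannot run the usual recursive algorithms that find one. We therefore have to single out one decomposition by a fixed first-order formula.

*Contributions.* A *flow* is a finite linear order, or $\omega$, together with finitely many binary relations. The order counts as one of the relations when width is measured. We prove the following.

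(i) Flows of rank-width at most $k$ have a decomposition of width $O(k^2)$ that is first-order definable without parameters (Theorem 3.11). They are first-order interdefinable with labelled binary trees (Proposition 4.4).

(ii) **Every class of flows of bounded clique-width has a finite basis** (Theorem 4.5). The basis consists of 'Until' and 'Since' along a definable tree order, two unary modalities, and finitely many constants.

(iii) Flows of bounded linear clique-width are first-order interdefinable with words. Hence LTL along a definable order, with finitely many constants, is expressively complete (Theorem 5.2).

(iv) Every class of flows with a decidable monadic second-order (MSO) theory has a finite basis (Theorem 6.4).

(v) A class of finite flows has bounded clique-width if and only if all classes of flows obtained from it by MSO transductions have finite bases (Theorem 6.5).

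(vi) Over an MSO-definable class of bounded clique-width, satisfiability for the logic in (ii) is in EXPTIME (Proposition 6.6).

These results apply, for example, to multi-stack runs of bounded phase or scope, and to finite communicating multi-stack behaviours of bounded split-width. We know of no earlier finite basis for these classes.

*Related work.* The closest results to (i) concern transductions, which may guess a colouring of their input. MSO transductions produce decompositions for bounded tree-width [BP16], for bounded linear clique-width [BGP21] and, by a recent theorem of Siebertz [Sie26], for bounded clique-width. Geniet, Ghasemi and Kanté [GGK26] give a first-order transduction for tournaments of bounded *linear* clique-width. They also report an example of Bojańczyk showing that this fails for tournaments of bounded clique-width. These theorems do not assume a linear order. We assume one, and in exchange use neither guessed colours nor set quantifiers. The application to temporal logic requires both restrictions.

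For linear orders with monotone relations, three variables suffice [For19]. The resulting temporal logic is two-dimensional, and Bollig, Fortin and Gastin [BFG18] asked for a one-dimensional logic over message sequence charts. We provide one for every class of charts of bounded tree-width.

Several of our tools are known. Tie-breaking between cuts is due to Robertson and Seymour [RS91]. Our solid sets are the titanic sets of [RS91, HO08], also used in [Sie26], and they are related to the thin cuts of [DD89]. Our small sets resemble the weak sets of [CW13]. Quantification over sets of low rank is studied in [BPP+25]. Numbering runs by age is a standard device of determinisation, and we use it in the spirit of Colcombet's work on trees [Col07]. Proposition 4.3 is essentially the known theorem for trees [Sch92, Mar05]; we include a short proof of the form we need.

## 2. Preliminaries

### 2.1. Flows and temporal logics

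**Definition 2.1.** Fix $m\ge 0$. A *flow* is a structure $(V,R_0,\dots,R_m)$ in which $V$ is $\{0,\dots,n\}$ or $\mathbb N$, $R_0$ is the usual order $<$, and $R_1,\dots,R_m$ are arbitrary binary relations. A *trace* is a flow expanded by monadic predicates.

Unary relations of a flow can be coded on the diagonal. Every non-empty subset of $V$ induces a flow, after renumbering.

A *modality* is a first-order formula $\alpha(x,X_1,\dots,X_l)$ over $R_0,\dots,R_m$ with one free variable $x$ and monadic arguments $X_i$. It is a *constant* if $l=0$. Temporal formulas are built from monadic predicates by Boolean connectives and substitution into modalities. A finite set of modalities is a *finite basis* for a class $\mathcal C$ of flows if every first-order formula $\vartheta(x)$ has a temporal equivalent at all points of all traces over $\mathcal C$.

Any definable strict partial order $\sqsubset$ gives a modality 'Until':
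$$
(\varphi\,\mathcal U\,\psi)(x)\;=\;\exists y\,\bigl(x\sqsubset y\wedge\psi(y)\wedge\forall z\,(x\sqsubset z\sqsubset y\to\varphi(z))\bigr).
$$
'Since' ($\mathcal S$) is obtained by reversing $\sqsubset$. For a linear order this logic is LTL.

**Theorem 2.2** ([Kam68, GPSS80]). *Over finite words and $\omega$-words, every first-order formula $\vartheta(x)$ has an LTL equivalent. Every first-order definable set of non-empty finite words is defined by a formula that uses only $\mathcal S$ and is evaluated at the last position.*

### 2.2. Width

Write $\overline X=V\setminus X$. Let $R[X,Y]$ be the matrix of $R$ over $\mathbb F_2$ with rows $X$ and columns $Y$. The *rank* of $X$ is
$$
\operatorname{rk}(X)=\sum_{i=0}^m\bigl(\operatorname{rank}R_i[X,\overline X]+\operatorname{rank}R_i[\overline X,X]\bigr).
$$
The function $f=\operatorname{rk}$ is symmetric, meaning $f(X)=f(\overline X)$, and it is submodular (see [OS06, KR13]). Thus
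$$
f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y),\tag{1}
$$
$$
f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y).\tag{2}
$$
Here (2) is (1) applied to $X$ and $\overline Y$. If $\operatorname{rk}_D$ denotes rank in the flow induced by $D$, then
$$
\operatorname{rk}(Y)\le \operatorname{rk}_D(Y)+\operatorname{rk}(D)\qquad\text{for }Y\subseteq D.\tag{3}
$$

A family of sets is *laminar* if any two members are nested or disjoint. Two sets $X,Y$ *cross* if all four *corners* $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $\overline X\cap\overline Y$ are non-empty.

**Definition 2.3.** A *decomposition* is a laminar family of non-empty subsets of $V$ such that

- $V$ and all singletons are members;
- every member that is not a singleton is the disjoint union of two members, its *children*;
- every member lies in only finitely many members.

Its *width* is the supremum of the ranks of its members. The width of a finite flow is the least width of a decomposition. A finite flow has *linear width* at most $k$ if its points can be listed so that every prefix has rank at most $k$. An infinite flow has (linear) width at most $k$ if all its finite initial segments do.

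Neither parameter increases on passing to an induced flow.

An *MSO transduction* guesses finitely many sets, takes a fixed number of copies of its input, and defines its output by MSO formulas. Transductions compose, and MSO sentences can be translated backwards through them [CE12]. A class is *transduced* from another if it is contained in the image of the other under one transduction. The following facts relate our terminology to clique-width. The proofs in Sections 3 and 4 do not use them.

**Fact 2.4** ([OS06, KR13, CE12, BC10]).

(a) A class of finite graphs or flows has bounded clique-width if and only if it is transduced from finite trees. For flows, this is equivalent to bounded width.

(b) Every class of finite flows of bounded linear width is transduced from finite words.

(c) The class of all finite binary trees is not transduced from finite words.

### 2.3. Sets of bounded rank

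Let $\partial X$ be the set of all $i$ such that $i,i+1\in V$ and exactly one of them is in $X$.

**Lemma 2.5.** $|\partial X|\le\operatorname{rk}(X)$.

*Proof.* Let $i_1<\dots<i_a$ be points of $\partial X\cap X$. Since $i_s<i_t+1$ exactly when $s\le t$, the matrix $R_0[X,\overline X]$ has a non-singular triangular submatrix of size $a$. The other points of $\partial X$ give such a submatrix of $R_0[\overline X,X]$. ∎

A set of rank at most $K$ is therefore specified by at most $K$ points and one bit saying whether it contains $0$. Membership is first-order in this code. So is the value of the rank, which can be read off from submatrices of bounded size. Hence **first-order logic can quantify over sets of bounded rank.** It can also choose among them, using the linear order
$$
X\prec Y\iff X\ne Y\text{ and the least point of }X\mathbin\triangle Y\text{ lies in }X.
$$
Note that $X\supsetneq Y$ implies $X\prec Y$.

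From now on, *definable* means definable by a first-order formula over $R_0,\dots,R_m$ that depends only on $m$ and the width bound $k$. The formula may take sets of bounded rank as arguments. It has no parameters unless we name them.

## 3. First-order definable decompositions

We construct the decomposition in two stages. First we define a laminar family whose members may have many children. Then we arrange the children of each member into a binary tree. The second stage is an induction on rank, so it has at most $k$ rounds and can be written as one formula.

Until Section 3.4, the flow is finite, has at least two points, and has width at most $k$.

### 3.1. Principal sets

Define the *weight* of a set by
$$
w(X)=\operatorname{rk}(X)+\sum_{i\in\partial X}2^{-i-1}.
$$
The indicator of $i\in\partial X$ is symmetric and submodular, so $w$ satisfies (1) and (2). Moreover, $w(X)=w(Y)$ only if $Y=X$ or $Y=\overline X$.

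We call $X$ *lighter* than $Y$ if $w(X)<w(Y)$. This implies $\operatorname{rk}(X)\le\operatorname{rk}(Y)$. On sets of rank at most $k$ the comparison is definable: compare the ranks, and then inspect the least point of $\partial X\mathbin\triangle\partial Y$.

A set $S\notin\{\emptyset,V\}$ is *solid* if it is not the union of three lighter sets, which may be empty or overlap. Singletons are solid. A set $Y$ *holds* a solid set $S$ if no $Z$ with $S\cap Y\subseteq Z\subseteq S$ is lighter than $S$. We use three properties.

- **(H1)** Whether $Y$ holds $S$ depends only on $Y\cap S$, and is preserved by enlarging $Y$. Supersets of $S$ hold $S$, and sets disjoint from $S$ do not.
- **(H2)** If $S\subseteq Y_1\cup Y_2\cup Y_3$, then some $Y_i$ holds $S$.
- **(H3)** If $Y$ holds $S$, then $w(Y\cup S)\le w(Y)$. If $\overline Y$ holds $S$, then $w(Y\setminus S)\le w(Y)$.

The first two are immediate from the definitions. For the first part of (H3), apply (1) with $w(Y\cap S)\ge w(S)$. The second part follows by symmetry of $w$.

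Call $X$ *principal* if $\operatorname{rk}(X)\le k$ and both $X$ and $\overline X$ are solid.

**Lemma 3.1.** *Principal sets do not cross.*

*Proof.* Suppose that $X$ and $Y$ are principal and cross, with $w(X)<w(Y)$. No corner has the same weight as $Y$. By (H2), after possibly complementing $Y$, we may assume that $Y$ holds $X$. By (H3), $\overline X\cap\overline Y$ is lighter than $Y$. Since $\overline Y$ is solid, $w(X\setminus Y)>w(Y)$.

By (H3) again, $Y$ does not hold $\overline X$. So $\overline Y$ does, and $X\cap Y$ is lighter than $Y$. Since $Y$ is solid, $w(Y\setminus X)>w(Y)$. The two inequalities contradict (2). ∎

Let $\mathcal P$ consist of $V$, the singletons, and the principal sets that avoid $0$. This family is laminar. It is definable, because all sets quantified in its definition have rank at most $k$.

### 3.2. Covering by three soft sets

Fix $N\in\mathcal P$ that is not a singleton. Its *blocks* are its maximal proper subsets in $\mathcal P$, together with $\overline N$ if $N\ne V$. They partition $V$ into solid sets of rank at most $k$. An *$N$-set* is a union of blocks.

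If a principal set is an $N$-set, then it or its complement is a single block. Indeed, the side that avoids $0$ is a member of $\mathcal P$ contained in $N$, so it is $N$ or a block.

An $N$-set of rank at most $k$ is

- *hard* if it has at least two blocks and is not the union of three lighter $N$-sets;
- *soft* if it has no hard subset.

Both notions are definable from $N$. The set $V$ is hard, while $\emptyset$ and single blocks are soft.

**Lemma 3.2.** *Any two hard sets intersect.*

*Proof.* We first show that a hard set $Z\ne V$ is solid. Otherwise write $Z=Z_1\cup Z_2\cup Z_3$ with each $Z_i$ lighter than $Z$ and with least total weight. Distinct subsets of $Z$ have distinct weights. If two of the $Z_i$ intersected, then by (2) we could subtract one from the other and lower the total. So they are disjoint.

Suppose that a block $S\subseteq Z$ lies in no $Z_i$. By (H2) we may assume that $Z_1$ holds $S$, and then so do $\overline{Z_2}$ and $\overline{Z_3}$. Pass to $Z_1\cup S$, $Z_2\setminus S$ and $Z_3\setminus S$. By (H3) no weight increases, and the first decreases. This contradicts minimality. Hence the $Z_i$ are $N$-sets, which contradicts hardness.

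Now suppose that $X$ and $Y$ are disjoint and hard. Both are solid. The sets $C$ with $X\subseteq C\subseteq\overline Y$ have distinct weights; take the lightest. Then $\operatorname{rk}(C)\le k$. If $C$ split a block $S$, then $S$ would avoid $X\cup Y$, and one of $C\cup S$ and $C\setminus S$ would be lighter by (H2) and (H3). So $C$ is an $N$-set.

If $C$ were the union of three lighter sets, one of them, say $C_1$, would hold $X$. Then $w(C_1\cup X)\le w(C_1)<w(C)$, against the choice of $C$. Thus $C$ is solid, and symmetrically so is $\overline C$. We have found a principal $N$-set with at least two blocks on each side, which is impossible. ∎

The next proof adapts the easy direction of the duality between tangles and branch-width [RS91].

**Proposition 3.3.** *$V$ is the union of three soft sets.*

*Proof.* For $X$ of rank at most $k$, let $X^+$ be the union of the blocks held by $X$, and let $X^-$ be the complement of $(\overline X)^+$. By (H2), $X^-\subseteq X^+$. Any $N$-set between $X^-$ and $X^+$ is obtained from $X$ by adding blocks held by $X$ and removing blocks held by $\overline X$. Applying (H1) and (H3) one block at a time shows that it has rank at most $k$.

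Suppose that no three soft sets cover $V$. By Lemma 3.2, every $N$-set of rank at most $k$ is soft or has a soft complement. If $Y$ is soft, $S$ is a block and $\operatorname{rk}(Y\cup S)\le k$, then $Y\cup S$ is soft. Otherwise its complement, $Y$ and $S$ would be three soft sets covering $V$. Adding blocks one at a time, we see that $X^+$ is soft whenever $X^-$ is.

Take a decomposition of width at most $k$. We show, from the singletons upwards, that $X^+$ is soft for every member $X$. If $X$ is a singleton, then $X^+$ has at most one block. If $X$ has children $X_0,X_1$, then $X_0^+$, $X_1^+$ and $(\overline X)^+$ cover $V$ by (H2). The first two are soft, so the third is not. Hence $X^-$ is soft, and so is $X^+$.

It follows that $V^+=V$ is soft, a contradiction. ∎

### 3.3. Decomposing soft sets

Until the end of the proof of Proposition 3.5, all sets are $N$-sets. A *block decomposition* of a non-empty set $W$ is a laminar family of non-empty subsets of $W$ that contains $W$, in which every member is a single block or the disjoint union of two members.

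**Lemma 3.4.** *Let $\emptyset\ne W\subseteq A_1\cup\dots\cup A_s$, where each $A_i$ has rank at most $r$ and a block decomposition $\mathcal T_i$ of width at most $g$. Put $W_i=W\setminus\bigcup_{j<i}A_j$. The non-empty sets among the $W_i$ and the $W_i\cap X$, for $X\in\mathcal T_i$, form a block decomposition of $W$ of width at most $\operatorname{rk}(W)+(s-1)r+g$.*

*Proof.* The set $W_i$ is the disjoint union of $W_i\cap A_i$ and $W_{i+1}$, and the restriction of $\mathcal T_i$ decomposes $W_i\cap A_i$. The bound follows from (1) and (2). ∎

**Proposition 3.5.** *Let $r\le k$. Every non-empty soft set $A$ of rank at most $r$ has a block decomposition of width at most $10r(r+1)$ that is definable from $N$ and $A$.*

We prove this by induction on $r$. The case $r=0$ is vacuous, since $V$ is the only non-empty set of rank $0$. So assume $\operatorname{rk}(A)=r\ge1$.

*Tight sets.* A subset of $A$ is *small* if it is contained in a subset of $A$ of rank less than $r$, and *big* otherwise. It is *$j$-large* if it is not covered by $j$ small sets. Big sets have rank at least $r$, and we call those of rank exactly $r$ *tight*. In particular, $A$ is tight. A *facet* of a tight set $Z$ is a maximal proper tight subset of $Z$. All these notions are definable from $N$ and $A$.

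- **(T1)** If $B,C$ are tight and $B\cap C$ is big, then $B\cap C$ and $B\cup C$ are tight.
- **(T2)** If $B$ is tight, $W\subseteq A$ and $B\setminus W$ is big, then $\operatorname{rk}(W\setminus B)\le\operatorname{rk}(W)$.
- **(T3)** A tight set with at least two blocks is the union of three proper subsets, each small or tight.
- **(T4)** Let $B$ be a facet of $Z$. Let $Y\subseteq Z$ be tight, with $Y\cap B$ big and $Y\not\subseteq B$. Then $Y\cup B=Z$, and $Y\cap B$ is a facet of $Y$.

Properties (T1) and (T2) follow from (1) and (2), and (T3) holds because $A$ is soft. In (T4), the equality follows from (T1) and the maximality of $B$. If $C$ is tight and $Y\cap B\subsetneq C\subseteq Y$, the same argument gives $C\cup B=Z$, and hence $C=Y$. This proves the second claim of (T4).

A tight set may have many facets. The next lemma shows that we never need more than three large ones.

**Lemma 3.6.** *Any three distinct $4$-large facets $B_1,B_2,B_3$ of a tight set $Z$ cover $Z$.*

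*Proof.* Suppose not. By (T4), $B_i\cap B_j$ is small for $i\ne j$. Say that a set *meets* $B_i$ if its intersection with $B_i$ is big.

Choose a minimal tight $Y\subseteq Z$ that meets at least two of the facets, say $B_1$ and $B_2$. Since $B_1\cap B_2$ is small, $Y$ is contained in neither. Hence $Y$ has at least two blocks, and (T4) gives
$$
Z=Y\cup(B_1\cap B_2).
$$
Write $Y=Y_1\cup Y_2\cup Y_3$ as in (T3). By minimality, each $Y_j$ meets at most one $B_i$. Each $B_i$ is covered by $B_1\cap B_2$ and the three sets $Y_j\cap B_i$. As $B_i$ is $4$-large, some $Y_j$ meets it. After renumbering, $Y_i$ meets $B_i$ and neither of the other two.

If $Y_i\cup B_i=Z$, then for $j\ne i$ the two small sets $Y_i\cap B_j$ and $B_i\cap B_j$ cover $B_j$, which is impossible. So $Y_i\subseteq B_i$ by (T4). Therefore $Z=B_1\cup B_2\cup B_3$, a contradiction. ∎

*Paths.* The *key* of a facet $B$ of $Z$ is the $\prec$-first tight set $C$ with $C\cap Z=B$. We order the facets of $Z$ by their keys, and call the $5$-large facets the *successors* of $Z$.

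The *path* of a point $v\in A$ starts at $A$. From a set $Z$ it moves to the first successor of $Z$ that contains $v$, and it stops if there is none. Paths can be arbitrarily long, but the order by keys makes them definable.

**Lemma 3.7.** *All paths through a set $Y$ agree up to $Y$. The relation "$Y$ lies on the path of $v$" is definable from $N$ and $A$.*

*Proof.* Fix a tight set $Y$. For each tight $E\supseteq Y$ put
$$
I_E=\bigcap\{C\text{ tight}: Y\subseteq C,\ C\preceq E\}.
$$
By (T1) these sets are tight. They form a chain from $A$ down to $Y$, definable from $N$, $A$ and $Y$. We claim that each member $Z\ne Y$ of the chain is followed by the first facet of $Z$ that contains $Y$.

The member after $Z$ is $Z\cap C$, where $C$ is the $\prec$-first tight superset of $Y$ that does not contain $Z$. Suppose that $Z\cap C\subsetneq B\subsetneq Z$ with $B$ tight. Then $B\cup C$ is tight by (T1). It precedes $C$, and it does not contain $Z$ because $(B\cup C)\cap Z=B$. This contradicts the choice of $C$, so $Z\cap C$ is a facet.

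The key of any facet of $Z$ containing $Y$ is a tight superset of $Y$ that does not contain $Z$. It therefore cannot precede $C$. This proves the claim.

Now let $Y\ne A$ lie on the path of $v$. Then $Y$ is $5$-large and contains $v$, so any facet containing $Y$ is a successor containing $v$. Until it reaches $Y$, the path thus always takes the first facet containing $Y$. By the claim, it follows the chain.

Consequently, $Y$ lies on the path of $v\in A$ if and only if, for all consecutive members $Z\supsetneq Z'$ of the chain, $Z'$ is the first successor of $Z$ containing $v$. This is a first-order condition. ∎

Let $\operatorname{cell}(Y)$ be the set of points whose path passes through $Y$.

**Lemma 3.8.** $\operatorname{rk}(\operatorname{cell}(Y))\le3r$.

*Proof.* Assume that the cell is non-empty, and let $A=Z_0,\dots,Z_t=Y$ be the path to $Y$. Let $\mathcal E$ consist, for all $j<t$, of the successors of $Z_j$ that precede $Z_{j+1}$. Then
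$$
\operatorname{cell}(Y)=Y\setminus\bigcup\mathcal E.
$$
Starting from $Y$, first subtract one by one those $B\in\mathcal E$ for which $B\setminus Y$ is big. By (T2), the rank stays at most $r$.

For every other $B\in\mathcal E$, the set $B\cap Y$ is $4$-large. Also $Y\not\subseteq B$, since the cell is non-empty. By (T4), $B\cap Y$ is a facet of $Y$. These facets do not cover $Y$, so by Lemma 3.6 there are at most two distinct ones. Subtracting them adds at most $2r$ to the rank. ∎

*Proof of Proposition 3.5.* We have $\operatorname{cell}(A)=A$. Consider a set $Y$ with a non-empty cell. If $Y$ is a single block, then so is its cell, and nothing needs to be split. Otherwise let $B_1,\dots,B_t$ be the successors of $Y$ in order, and put
$$
K_i=\operatorname{cell}(Y)\setminus(B_1\cup\dots\cup B_i)\qquad(0\le i\le t).
$$
The set $K_{i-1}$ is the disjoint union of $K_i$ and $K_{i-1}\cap B_i$. By Lemma 3.7, the latter is empty or equal to $\operatorname{cell}(B_i)$. By Lemma 3.6, $K_i=\emptyset$ for $i\ge3$. Hence every $K_i$ has rank at most $5r$.

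It remains to decompose $K_t$ when it is non-empty. Write $Y=Y_1\cup Y_2\cup Y_3$ as in (T3). Each $Y_j$ is either covered by five small sets, or is tight and $5$-large. In the second case it lies in a successor of $Y$ and avoids $K_t$.

Thus $K_t$ is covered by fifteen non-empty subsets of $A$ of rank less than $r$, with repetitions allowed. These sets are soft. Take the lexicographically first such tuple, and apply the induction hypothesis and Lemma 3.4. We get a block decomposition of $K_t$ of width at most
$$
5r+14(r-1)+10(r-1)r\le10r(r+1).
$$
Taken over all $Y$, these decompositions and the non-empty sets $K_i$ form a block decomposition of $A$. It is definable by Lemma 3.7 and the induction hypothesis. ∎

**Proposition 3.9.** *Finite flows of width at most $k$ have a definable decomposition of width at most $10k^2+13k$.*

*Proof.* A flow with one point is trivial. Otherwise, for each non-singleton $N\in\mathcal P$, take the lexicographically first triple given by Proposition 3.3 and discard empty sets. Proposition 3.5 and Lemma 3.4 give a block decomposition of $N$, definable from $N$, of width at most $k+2k+10k(k+1)$. The union of these families over all $N$ is the required decomposition. ∎

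### 3.4. Infinite flows

Now let $V=\mathbb N$. We cut the flow into finite pieces of bounded rank.

**Lemma 3.10.** *Every finite set $F$ is contained in a finite set of rank at most $3k$.*

*Proof.* For each $n$, choose a decomposition $\mathcal T_n$ of width at most $k$ of the flow induced by $\{0,\dots,n\}$. Fix a non-principal ultrafilter on $\mathbb N$, and consider the pointwise limits along it of all sequences $X_n\in\mathcal T_n$.

The limits form a laminar family containing all singletons. They have rank at most $k$, because rank is witnessed by finite submatrices. Given any four points, some limit contains exactly two of them: in each $\mathcal T_n$ with $n$ large, take a minimal member containing at least two.

By Lemma 2.5, each limit is finite or cofinite. Replace the cofinite ones by their complements. The resulting family $\mathcal L$ consists of finite sets that do not cross, so it is laminar. It still splits every four points evenly.

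The maximal non-empty sets of the form $F\cap X$, with $X\in\mathcal L$, partition $F$. No member of $\mathcal L$ contains points from two parts, so there are at most three parts. Hence three members of $\mathcal L$ cover $F$, and their union has rank at most $3k$. ∎

Among the finite sets containing $\{0,\dots,n\}$, those of least rank are closed under intersection by (1). Let $X_n$ be the smallest. It has rank at most $3k$ and is definable from $n$.

Since $\operatorname{rk}(X_n\cup X_{n+1})\ge\operatorname{rk}(X_{n+1})$, inequality (1) gives $\operatorname{rk}(X_n\cap X_{n+1})\le\operatorname{rk}(X_n)$. Therefore $X_n\subseteq X_{n+1}$.

Put $X_{-1}=\emptyset$ and $D_n=X_n\setminus X_{n-1}$, so that $\operatorname{rk}(D_n)\le6k$. Relativise the formula of Proposition 3.9 to each non-empty $D_n$, and add the sets $\overline{X_{n-1}}$. This defines a decomposition, whose width is bounded by (3). Since a first-order sentence can test whether a flow has a last point, we have proved the following.

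**Theorem 3.11.** *Flows of width at most $k$, finite or infinite, have a decomposition of width at most $10k^2+19k$ that is first-order definable without parameters.*

## 4. Expressive completeness over flows of bounded width

We next show that the flow can be recovered in first-order logic from a definable labelling of its decomposition. We then transfer a finite basis from the tree to the flow. Both steps use one device, which we describe first.

Our *trees* are rooted, and every node has finite depth and zero or two children. Labels come from a finite alphabet and record, among other things, whether a node is a left or a right child. First-order logic on trees uses the labels and the proper-ancestor order $\sqsubset$. A property of nodes is *expressible* if it is defined by a temporal formula using $\mathcal U$ and $\mathcal S$ along $\sqsubset$.

### 4.1. Numbering by age

Write $[p]=\{1,\dots,p\}$.

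**Lemma 4.1.** *Suppose that each node $X$ of a tree has a well-ordered set $O_X$, with an equivalence relation having at most $p$ classes. Suppose that for each child $Y$ of $X$, the set $O_X$ is an initial segment of $O_Y$, and elements equivalent at $X$ are equivalent at $Y$. Number the classes at $X$ in the order of their least elements, and let $n_X(o)$ be the number of the class of $o$.*

*Then there are maps $f_Y:[p]\to[p]$ with $f_Y(i)\le i$ and $n_Y(o)=f_Y(n_X(o))$ for all $o\in O_X$.*

*Proof.* The equation defines $f_Y$ on the numbers in use at $X$; let $f_Y$ fix the others. Take $o\in O_X$, and consider the classes at $Y$ that precede the class of $o$. Their least elements lie in $O_X$, in distinct classes at $X$, and all those classes precede the class of $o$ at $X$. Hence $n_Y(o)\le n_X(o)$. ∎

For $X\sqsubseteq Y$, let $f_{X,Y}$ be the composition of these maps along the path from $X$ to $Y$, omitting the map at $X$.

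**Lemma 4.2.** (a) *The relation $f_{X,Y}(i)=j$ is first-order definable in the tree labelled by the maps $f_Y$.*

(b) *Suppose that the properties "$f_Y(i)=j$" are expressed by formulas $\mu_{ij}$, and let $\psi_1,\dots,\psi_p$ be temporal formulas. For each $i$, the following property of $X$ is expressible: some $Y\sqsupseteq X$ satisfies $\psi_j$, where $j=f_{X,Y}(i)$.*

*Proof.* Along a path the value never increases, so it changes fewer than $p$ times. For (a), quantify over the nodes where it changes, and check that every other node fixes the current value. For (b), define by induction on $i$
$$
\chi_i=\psi_i\vee\Bigl(\mu_{ii}\;\mathcal U\;\bigl((\mu_{ii}\wedge\psi_i)\vee\bigvee_{j<i}(\mu_{ij}\wedge\chi_j)\bigr)\Bigr).
$$
The formula $\chi_i$ expresses the property. ∎

### 4.2. Trees

**Proposition 4.3.** *Over trees, every first-order formula $\vartheta(y)$ is expressible.*

*Proof.* The *$q$-type* of a structure is its theory up to quantifier depth $q$. We show by induction on $q$ that the $q$-type of the subtree at a node is expressible. The case $q=0$ is trivial.

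Assume the claim for $q$. Give each node a *letter* consisting of its label and the $q$-types of the subtrees at its children. Letters are expressible, since $\mathbf{false}\,\mathcal U\,\varphi$ says that some child satisfies $\varphi$. For $x\sqsubseteq y$, let $W(x,y)$ be the word of letters on the path from $x$ to $y$. By Theorem 2.2,

$(\ast)$ every first-order property of $W(\mathrm{root},y)$ is an expressible property of $y$.

The $q$-type of the subtree at $x$, with $y$ distinguished, is determined by the $(q+2)$-type of $W(x,y)$. To see this, view the subtree as the path together with the subtrees hanging from it. In the Ehrenfeucht–Fraïssé game, Duplicator matches path positions by her strategy on the words. The two spare rounds ensure that matched positions agree on being last and on the next letter. The subtrees hanging from them therefore have equal $q$-types, and she plays winning strategies inside those.

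It follows that each $(q+1)$-type of the subtree at $x$ is a Boolean combination of statements
$$
\exists y\sqsupseteq x:\ W(x,y)\in L,\tag{4}
$$
with $L$ first-order definable. Let $s(x,y)$ be the state of the minimal deterministic automaton of $L$ after reading $W(x,y)$. It is a first-order property of that word, because the states are distinguished by finitely many suffixes.

Apply Lemma 4.1 to $O_y=\{x:x\sqsubseteq y\}$, ordered by $\sqsubset$, where $x$ and $x'$ are equivalent if $s(x,y)=s(x',y)$. By $(\ast)$, the map $f_y$ and the number $n_y(y)$ are expressible. So is the property $\psi_j$ that class $j$ exists at $y$ and its state is accepting. By Lemma 4.2(b), statement (4) is expressed by $\bigvee_i(n_x(x)=i\wedge\chi_i)$. This completes the induction.

Finally, if $\vartheta(y)$ has quantifier depth $q$, the game argument with $x$ the root shows that it is a first-order property of $W(\mathrm{root},y)$. It is expressible by $(\ast)$. ∎

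### 4.3. The translation

*From the flow to a tree.* Regard a decomposition as a tree whose leaves are the points of the flow. The left child of $X$ is the child containing $\min X$.

**Proposition 4.4.** *Every definable decomposition of bounded width has a definable labelling, over a finite alphabet, such that $R_0,\dots,R_m$ are defined on the leaves by fixed first-order formulas of the labelled tree.*

*Proof.* Let $K$ bound the width, and put $p=2^K$. Let $\operatorname{tp}(u,v)$ record which of the facts $R_i(u,v)$ and $R_i(v,u)$ hold.

For a member $X$, put $O_X=\overline X$. Call $u,u'\in O_X$ equivalent if $\operatorname{tp}(u,v)=\operatorname{tp}(u',v)$ for all $v\in X$. A matrix of rank $a$ over $\mathbb F_2$ has at most $2^a$ distinct rows and at most $2^a$ distinct columns, so there are at most $p$ classes.

Order the points $u\in O_X$ by the least member containing $X\cup\{u\}$, with larger members first, and break ties by $<$. The hypotheses of Lemma 4.1 hold, and the maps $f_Y$ are definable. Put them in the labels.

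Label each leaf $\{v\}$ also with the facts $R_i(v,v)$ and with a table $t_v$. Here $t_v(i)=\operatorname{tp}(u,v)$ for $u$ in class $i$ at $\{v\}$, and $t_v(i)=\bot$ if there is no such class.

For $v\in X$, the *profile* of $v$ in $X$ is the map $i\mapsto t_v(f_{X,\{v\}}(i))$. There are boundedly many possible profiles. By Lemma 4.2(a) they are first-order definable in the tree, and hence also in the flow. For $u\notin X$, the value of the profile at $n_X(u)$ is $\operatorname{tp}(u,v)$. Thus two points with the same profile in $X$ are related in the same way to every point outside $X$.

If $X$ has children $X_0\ni u$ and $X_1\ni v$, it follows that $\operatorname{tp}(u,v)$ depends only on the profiles of $u$ in $X_0$ and of $v$ in $X_1$. Add this definable finite table to the label of $X$. To evaluate $R_i(u,v)$ for distinct leaves, a formula finds their lowest common ancestor, computes the two profiles, and consults the table. ∎

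*From the tree back to the flow.* Take the decomposition of Theorem 3.11 with this labelling. For an inner node $X$, let $\nu(X)$ be the least point of its right child. This is a bijection from the inner nodes onto $V\setminus\{0\}$: its inverse sends $v$ to the parent of the largest member with minimum $v$.

Transport $\sqsubset$ along $\nu$ to a definable partial order on $V$, in which $0$ is isolated. Put $\pi(v)=\nu(X)$, where $X$ is the parent of $\{v\}$; in a one-point flow $\pi$ is undefined. Our modalities are:

- $\mathcal U$ and $\mathcal S$ along $\sqsubset$;
- ${\uparrow}\varphi$, true at $x$ if $\varphi$ holds at $\pi(x)$;
- ${\downarrow}\varphi$, true at $x$ if $\varphi$ holds at some $y$ with $\pi(y)=x$;
- for each label $a$, constants $a^{\mathrm{lf}}$ and $a^{\mathrm{in}}$, saying that $\{x\}$, respectively $\nu^{-1}(x)$, has label $a$.

Let $\vartheta(x)$ be a first-order formula over traces, and place the monadic predicates on the leaves. By Propositions 4.4 and 4.3, some temporal formula of the tree holds at $\{v\}$ exactly when $\vartheta(v)$ holds in the trace.

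We translate each temporal tree formula $\varphi$ into two formulas. The formula $\varphi^{\mathrm{lf}}$ holds at $v$ exactly when $\varphi$ holds at $\{v\}$. The formula $\varphi^{\mathrm{in}}$ holds at $\nu(X)$ exactly when $\varphi$ holds at $X$. Labels become constants, and Boolean connectives are kept. For a monadic predicate $P$, put $P^{\mathrm{lf}}=P$ and $P^{\mathrm{in}}=\mathbf{false}$. Finally,
$$
\begin{aligned}
(\varphi\,\mathcal U\,\psi)^{\mathrm{lf}}&=\mathbf{false},\\
(\varphi\,\mathcal U\,\psi)^{\mathrm{in}}&={\downarrow}\psi^{\mathrm{lf}}\vee\bigl(\varphi^{\mathrm{in}}\,\mathcal U\,(\psi^{\mathrm{in}}\vee(\varphi^{\mathrm{in}}\wedge{\downarrow}\psi^{\mathrm{lf}}))\bigr),\\
(\varphi\,\mathcal S\,\psi)^{\mathrm{in}}&=\varphi^{\mathrm{in}}\,\mathcal S\,\psi^{\mathrm{in}},\\
(\varphi\,\mathcal S\,\psi)^{\mathrm{lf}}&={\uparrow}\bigl(\psi^{\mathrm{in}}\vee(\varphi^{\mathrm{in}}\wedge(\varphi^{\mathrm{in}}\,\mathcal S\,\psi^{\mathrm{in}}))\bigr).
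\end{aligned}
$$
The second line distinguishes whether the witness is a leaf child, an inner node, or a deeper leaf. The last distinguishes whether it is the parent or a higher ancestor. Correctness follows by induction on the formula, and this proves our main result.

**Theorem 4.5.** *For all $m$ and $k$, the class of all flows of width at most $k$ has a finite basis. It consists of $\mathcal U$, $\mathcal S$, ${\uparrow}$, ${\downarrow}$ and finitely many constants, all first-order definable from the relations of the flow.*

## 5. Expressive completeness of LTL over flows of bounded linear width

The stacking construction of [ORW09, HOW19] rearranges a bounded real-time behaviour into an untimed one. We show that a first-order rearrangement of this kind exists whenever the linear width is bounded.

**Lemma 5.1.** *Flows of linear width at most $k$ have a definable linear order $\lhd$, finite or of type $\omega$, whose initial segments have bounded rank.*

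*Proof.* These flows have width at most $\max(k,2m+2)$, so Section 3 applies. First consider finite flows.

The *Strahler number* of a leaf is $0$. That of an inner node is the maximum over its children, plus one if their numbers are equal. A node has number at least $j+1$ exactly when it has two incomparable descendants of number at least $j$. For fixed $j$, this is a first-order property.

We claim that the Strahler numbers of our decompositions are bounded by some $s$. The decompositions are transduced from the flows, using two copies of the domain and the map $\nu$. By Fact 2.4(b), they are transduced from words. A tree of Strahler number $j$ contains every binary tree of height at most $j$ as a subset of its nodes under the ancestor order. Unbounded Strahler numbers would therefore contradict Fact 2.4(c).

Define $\lhd$ by listing, at each node, the child of larger Strahler number first, and the left child first in a tie. The child listed second has a smaller number than its parent. The initial segment ending at $v$ consists of $v$ and the first children of those nodes where the branch to $v$ takes the second child. It is thus a union of at most $s+1$ members, and has bounded rank.

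In an infinite flow, order each piece $D_n$ of Section 3.4 in this way, and list the pieces in turn. A proper initial segment is the union of some $X_{n-1}$ and an initial segment of $D_n$. Its rank is bounded by (1) and (3). ∎

The singletons and the non-empty final segments of $\lhd$ form a definable decomposition of bounded width. Apply Proposition 4.4 to it, and attach to each point $v$ the labels of $\{v\}$ and of the final segment starting at $v$. The labelled tree is then first-order interpretable in the resulting word. Together with Theorem 2.2, this gives the following.

**Theorem 5.2.** *On flows of linear width at most $k$ there are a definable linear order $\lhd$, finite or of type $\omega$, and finitely many definable unary predicates, from which $R_0,\dots,R_m$ are in turn first-order definable. Consequently, LTL along $\lhd$, with these predicates as constants, is expressively complete.*

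## 6. Applications

We first apply the two completeness theorems to particular models. We then relate finite bases to decidability and complexity.

### 6.1. Real time, recursion and concurrency

*Timed words.* Fix a largest constant $c$. A finite or non-Zeno timed word gives a flow on its events, with the distance relations $d(x,y)<j$ and $d(x,y)>j$ for integers $0\le j\le c$. First-order logic on this flow is the pointwise logic $\mathrm{FO}[<,+1]$ with constants at most $c$.

Call a timed word *$(\ell,b)$-calm* if every interval $[i\ell,(i+1)\ell)$, for $i\in\mathbb N$, contains a time $t_i$ with at most $b$ events in $[t_i,t_i+c]$. Words of bounded duration and words of bounded variability are calm for suitable $\ell$ and $b$. A calm word may also contain infinitely many bursts of unbounded size.

**Corollary 6.1.** *Over $(\ell,b)$-calm timed words, $\mathrm{FO}[<,+1]$ with constants at most $c$ has the same expressive power as LTL along a definable order, with finitely many definable constants.*

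*Proof.* By Theorem 5.2, it suffices to bound the linear width. Let $E_i$ be the set of events before $t_i$, and put $E_{-1}=\emptyset$. All but at most $b$ events outside $E_i$ occur more than $c$ time units after every event of $E_i$. So $E_i$ has bounded rank, and so does $S_i=E_i\setminus E_{i-1}$.

List $S_0,S_1,\dots$ in turn, each by increasing fractional part of the timestamps. Let $X$ be a prefix of the list of $S_i$, and let $\theta$ be its last fractional part. If $u\in X$ and $v\in S_i\setminus X$, then the fractional part of $u$ is at most $\theta$ and that of $v$ is at least $\theta$. Hence $\operatorname{tp}(u,v)$ depends only on the two integer parts and on which of the fractional parts equal $\theta$.

Since $S_i$ spans less than $2\ell$ time units, $\operatorname{rk}_{S_i}(X)$ is bounded. By (1) and (3), so is $\operatorname{rk}(E_{i-1}\cup X)$. ∎

*Stacks and channels.* Labelled graphs of bounded tree-width are transduced from trees [CE12]. Fact 2.4(a) and Theorem 4.5 therefore give:

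**Corollary 6.2.** *Take a class of finite labelled graphs of bounded tree-width and finitely many MSO-definable binary relations on it, one of them a linear order. First-order logic over these relations has a finite basis.*

Multi-stack runs of bounded phase or bounded scope have bounded tree-width [MP11, CGN12], so the corollary applies to their order and matching relations. Theorem 4.5 also covers infinite runs whose finite prefixes satisfy the same bound.

The corollary likewise applies to finite behaviours of a fixed set of processes with stacks and channels, when the split-width is bounded [AGN14]. The causal order may be one of the relations. For the linear order, list the processes one after another. This order is first-order definable from the causal order and the process names, so the modalities are definable in the original signature.

### 6.2. Decidability and complexity

Courcelle and Oum [CO07] proved that every class of finite graphs of unbounded clique-width yields all square grids under some MSO transduction that may also test the parity of sets.

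**Lemma 6.3.** *The square grids are transduced from every class of flows of unbounded width.*

*Proof.* By guessing an initial segment, we may assume that the flows are finite. Map a flow to the graph on $V\times\{0,\dots,2m+2\}$ with the following edges:

- $(v,0)$ is joined to every $(v,j)$ with $j\ge1$;
- $(u,2i+1)$ is joined to $(v,2i+2)$ whenever $R_i(u,v)$ holds.

This is a transduction. A second transduction recovers the flow by guessing the layers. By Fact 2.4(a), the graphs have unbounded clique-width, so the theorem of Courcelle and Oum applies. The parity tests can be eliminated using the order of the flow. ∎

Any class from which all square grids are transduced has an undecidable MSO theory [CE12]. Lemma 6.3 and Theorem 4.5 thus give the following.

**Theorem 6.4.** *Every class of flows with a decidable MSO theory has a finite basis.*

Bounded width is also the weakest sufficient condition that is preserved by transductions.

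**Theorem 6.5.** *A class $\mathcal C$ of finite flows has bounded width if and only if every class of flows transduced from $\mathcal C$ has a finite basis.*

*Proof.* The forward direction follows from Fact 2.4(a) and Theorem 4.5.

If the width is unbounded, Lemma 6.3 yields all square grids. Guessing an adjacency matrix on a grid then yields all finite ordered graphs. Formulas over a finite basis can be written with a bounded number of first-order variables, because each argument of a modality has only one free variable. Rossman [Ros08] proved that no bounded number of variables suffices for all first-order sentences over finite ordered graphs. So this class has no finite basis. ∎

First-order satisfiability is non-elementary already on words. Our logic is much cheaper, by the usual argument for MSO-definable modalities (cf. [BCGZ14]).

**Proposition 6.6.** *Fix an MSO-definable class $\mathcal C$ of flows of bounded width. Satisfiability over $\mathcal C$ for the logic of Theorem 4.5 is in EXPTIME.*

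*Proof.* The labelled trees that describe a flow in $\mathcal C$ through the formulas of Proposition 4.4 form an MSO-definable set. A formula $\varphi$ is satisfiable exactly when, on some such tree, one can assign to each subformula its set of satisfying points, with a non-empty set for $\varphi$.

Correctness of the assignment is a conjunction of $O(|\varphi|)$ conditions, each an instance of one of finitely many MSO formulas. Each of these formulas is recognised by a fixed nondeterministic tree automaton [Rab69], which we may take to have a parity condition. The product has size $2^{O(|\varphi|)}$ and $O(|\varphi|)$ Streett pairs.

Its emptiness problem is a Streett game. Games of size $n$ with $h$ pairs are solved in time $n^{O(h)}h!$ [PP06], which here is $2^{O(|\varphi|^2)}$. ∎

## 7. Conclusion and future work

*Expressive completeness.* For finite and $\omega$-ordered time with binary relations, bounded clique-width guarantees an analogue of Kamp's theorem. A model whose MSO theory is known to be decidable therefore needs no separate argument for the existence of a finite basis. Our modalities are generic, however. They depend on the width bound and are harder to read than the hand-made ones of [AAB+08, HOW19]. Finding natural bases for particular classes remains worthwhile.

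*Beyond bounded width.* Theorem 6.5 does not say that each individual class of unbounded width lacks a finite basis. Unrestricted timed words have unbounded width, and the completeness theorems with rational constants in [HOW13, HOW19] lie outside our results. So does dense time, since we rely on least points and lightest cuts. We do not know whether Theorem 4.5 extends to all linear orders, or to relations of higher arity.

*Definable decompositions.* Our decomposition has width $O(k^2)$. We leave open whether linear, or even optimal, width can be achieved in first-order logic.
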